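\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D^N}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Mf}{\mathfrak M}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Orthogonal geodesic chords using polygons]{Orthogonal geodesic chords in nonconvex Riemannian disks using polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E10, 53C22, 55M20}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Giamb\`o, Giannoni and Piccione: a Riemannian $N$-disk without orthogonal-tangent chords has at least $N$ orthogonal geodesic chords. The proof uses an explicit ordinary differential equation on a compact set of geodesic polygons, and a count of zeros modulo two.
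\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\overline\Omega,g)$ is a \emph{Riemannian $N$-disk}: a compact Riemannian manifold with interior $\Omega$ and boundary $\partial\Omega$, homeomorphic to the closed unit ball $\D\subset\R^N$. The manifold is of class $C^3$, while the metric and the boundary need only be $C^2$. Consider a nonconstant geodesic $\gamma\colon[0,b]\to\overline\Omega$ with both endpoints on $\partial\Omega$ and with $\dot\gamma(0)$ normal to $\partial\Omega$. It is an \emph{orthogonal geodesic chord} (OGC) if $\gamma(\left]0,b\right[)\subset\Omega$ and $\dot\gamma(b)$ is normal to $\partial\Omega$. It is an \emph{O--T chord} if $\dot\gamma(b)$ is tangent to $\partial\Omega$. We count OGC's by their images.

Lusternik and Schnirelmann \cite{LS} found $N$ such chords in every convex body of $\R^N$. Bos \cite{bos} did the same for Riemannian disks with convex boundary, and showed that a nonconvex disk may have none. Motivated by Seifert's conjecture on brake orbits \cite{seifert} (see also \cite{GGP2}), Giamb\`o, Giannoni and Piccione replaced convexity with a weaker hypothesis.

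\begin{teo}[{\cite[Theorem 1.1]{GGP}}]\label{thm:main}
If the Riemannian $N$-disk $(\overline\Omega,g)$ has no O--T chord, then it has at least $N$ OGC's with pairwise different images.
\end{teo}

The original proof takes place in a set of $H^1$-curves which is not a manifold. It needs the regularity of geodesics with obstacle \cite{MS}, a Palais--Smale condition, the deformation theorems of weak slope theory, and an estimate of a relative Lusternik--Schnirelmann category (see \cite{CGGP}). Corona's extension to Finsler metrics \cite{corona} keeps the $H^1$ setting and the relative category, and obtains regularity by penalization; see also \cite{CG} for Tonelli Lagrangians.

The proof given here needs none of these tools. It rests on two observations.
\begin{itemize}
\item It suffices to keep the \emph{vertices} of a geodesic polygon in $\overline\Omega$, letting its sides cross the boundary. Such polygons are shortened by an explicit Lipschitz vector field in finite dimensions. If there is no O--T chord and the sides are short, the nonconstant critical polygons are OGC's.
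\item Each critical level can be removed by imposing one scalar equation which is odd under reversal of polygons. A parity count shows that $N-1$ such equations cannot remove all the positive levels.
\end{itemize}
Besides local Riemannian geometry, we use only textbook differential topology: smooth approximation, Sard's theorem, and the fact that a compact $1$-manifold has an even number of boundary points.

Several ingredients have a history. Broken geodesics go back to Birkhoff and Morse (see \cite[\S16]{milnor}). Our flow is a variant of a projected gradient flow \cite{DN}; its endpoints move as in Li's chord shortening flow \cite{li}, which gives a short proof in the Euclidean convex case. The truncation $u-g(u,\nu)^+\nu$ appears in \cite[Proposition 3.2]{GGP} as a test variation, and Proposition~\ref{prop:crit} below is a discrete version of the first contact argument of \cite[Proposition 3.5]{GGP}. Counting critical levels by odd functions is the idea of Krasnosel'ski\u\i's genus \cite{kras}. Lemma~\ref{lem:parity} is proved by adapting the homotopy proof of the Borsuk--Ulam theorem \cite{barany,MW}.

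\section{A finite-dimensional framework}

As in \cite{GGP}, we regard $\overline\Omega$ as a domain in a connected Riemannian $N$-manifold $(M,g)$ without boundary. The symbols $\dist$ and $\exp$ refer to $M$. By compactness, there is $r>0$ with the following standard properties. For $p$ near $\overline\Omega$, the map $\exp_p$ is defined on vectors of norm less than $2r$. If also $\dist(p,q)<2r$, then $p$ and $q$ are joined by a unique minimizing geodesic, its initial velocity $\exp_p^{-1}q$ is $C^1$ in $(p,q)$, and $\nabla_p\dist(p,q)^2=-2\exp_p^{-1}q$.

\subsection{Geometry of the boundary}
Take a $C^2$-function $\phi$ on $M$ with $\Omega=\{\phi<0\}$, $\partial\Omega=\{\phi=0\}$ and $\nabla\phi\neq0$ on $\partial\Omega$. After shrinking $M$, we have $\nabla\phi\ne0$ on all of $M\setminus\Omega$. Writing $a^+=\max\{a,0\}$, put
\[
\nu=\frac{\nabla\phi}{\|\nabla\phi\|+(-\phi)^+}.
\]
This vector field is locally Lipschitz, and
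\begin{equation}\label{eq:nu}
\|\nu\|<1\ \text{ on }\Omega,\qquad \nu=\nabla\phi/\|\nabla\phi\|\ \text{ on }M\setminus\Omega.
\end{equation}
In particular, $\nu$ is the outer unit normal along $\partial\Omega$.

Fix a homeomorphism $\Psi\colon\overline\Omega\to\D$; it carries $\partial\Omega$ onto $\Sp$. A continuous map between compact manifolds which sends boundary to boundary is a uniform limit of $C^1$-maps doing the same \cite[Ch.~2, \S3]{hirsch}. Approximating $\Psi^{-1}$, we get a $C^1$-map $\psi\colon\D\to\overline\Omega$ and a constant $L>0$ such that $\psi(\Sp)\subset\partial\Omega$ and
\begin{equation}\label{eq:psi}
|\Psi(\psi(y))-y|<1,\qquad \dist\big(\psi(y),\psi(y')\big)\le\tfrac L2|y-y'|\qquad(y,y'\in\D).
\end{equation}

From now on we assume that there is no O--T chord. This is used only in the following lemma.

\begin{lem}\label{lem:cone}
There are $\theta\in\left]0,1\right]$ and $\varepsilon\in\left]0,r\right]$ such that the field of cones
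\[
\Ccal=\big\{w\in T_pM:\ p\in\partial\Omega,\ w\ne0,\ g(w,\nu)\ge\theta\|w\|\big\}
\]
has the following properties.
\begin{itemize}
\item[(a)] If $\gamma\colon[0,b]\to\overline\Omega$ is a nonconstant geodesic of length at most $L$, with endpoints on $\partial\Omega$ and $\dot\gamma(0)$ normal to $\partial\Omega$, then $\dot\gamma(b)\in\Ccal$.
\item[(b)] If $w\in\Ccal$ and $\|w\|\le\varepsilon$, then $\exp w\notin\overline\Omega$.
\item[(c)] We have $\nu\in\Ccal$, and $w+\lambda\nu\in\Ccal$ whenever $w\in\Ccal$ and $\lambda\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) we may assume unit speed. Since $\gamma$ lies in $\overline\Omega$, we have $\dot\gamma(0)=-\nu$ and $g(\dot\gamma(b),\nu)\ge0$. If no $\theta$ works, there are such geodesics $\gamma_k\colon[0,b_k]\to\overline\Omega$ with $g(\dot\gamma_k(b_k),\nu)\to0$. Along a subsequence, $\gamma_k(0)$ and $b_k\le L$ converge. In the limit we obtain a geodesic $\gamma\colon[0,b]\to\overline\Omega$ with endpoints on $\partial\Omega$, $\dot\gamma(0)=-\nu$ and $g(\dot\gamma(b),\nu)=0$. These two equalities exclude $b=0$, so $\gamma$ is an O--T chord, a contradiction.

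For (b), let $\kappa=\min_{\partial\Omega}\|\nabla\phi\|>0$. Taylor's formula gives a constant $K$ such that $\phi(\exp w)\ge\kappa\theta\|w\|-K\|w\|^2$ for all $w\in\Ccal$ with $\|w\|\le r$. The right side is positive when $\|w\|$ is small.

Finally, (c) follows from $\theta\le1$ and the triangle inequality.
\end{proof}

\subsection{Polygons and their energy}
Fix an integer $n\ge2$ with $L/\sqrt n\le\varepsilon$. For $x=(x_0,\dots,x_n)\in M^{n+1}$ set
\[
\F(x)=n\sum_{i=1}^n\dist(x_{i-1},x_i)^2 .
\]
Our space of \emph{polygons} is the compact set
\[
\Mf=\big\{x\in\partial\Omega\times\overline\Omega^{\,n-1}\times\partial\Omega:\ \F(x)\le L^2\big\}.
\]
Reversal, $\Rcal(x_0,\dots,x_n)=(x_n,\dots,x_0)$, is an involution of $\Mf$. A map $f\colon\Mf\to\R^k$ is \emph{odd} if $f\circ\Rcal=-f$. A polygon is \emph{constant} if all its vertices coincide, that is, if $\F(x)=0$.

For $x\in\Mf$, let $\gamma_x\colon[0,n]\to M$ be the broken geodesic with $\gamma_x(i)=x_i$ and minimizing sides. It may leave $\overline\Omega$. Each side has length at most $\varepsilon$, and by the Cauchy--Schwarz inequality the total length is at most $L$. With the convention $\dot\gamma_x(0^-)=0$, $\dot\gamma_x(n^+)=0$, the jump of the velocity at the $i$-th vertex is
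\[
u_i=\dot\gamma_x(i^+)-\dot\gamma_x(i^-)=\exp_{x_i}^{-1}x_{i+1}+\exp_{x_i}^{-1}x_{i-1},
\]
where the terms with index $-1$ or $n+1$ are omitted. The $u_i$ are defined and $C^1$ near $\Mf$, and $\mathrm d\F(x)[\xi]=-2n\sum_i g(u_i,\xi_i)$.

\subsection{The shortening flow}
Define $V(x)=(V_0,\dots,V_n)$ by
\begin{equation}\label{eq:V}
V_i=u_i-\lambda_i\,\nu(x_i),\qquad
\lambda_i=\begin{cases}g(u_i,\nu(x_i))^+,&0<i<n,\\ g(u_i,\nu(x_i)),&i=0,n.\end{cases}
\end{equation}
Since $V_0$ and $V_n$ are tangent to $\partial\Omega$, this is a locally Lipschitz vector field on a neighborhood of $\Mf$ in the manifold $\partial\Omega\times M^{n-1}\times\partial\Omega$. Using $\lambda_i\,g(u_i,\nu(x_i))=\lambda_i^2$, we find
\begin{equation}\label{eq:decrease}
\mathrm d\F(x)[V(x)]=-2n\sum_{i=0}^n\Big(\|V_i\|^2+\lambda_i^2\big(1-\|\nu(x_i)\|^2\big)\Big)\le0 .
\end{equation}

\begin{lem}\label{lem:flow}
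The field $V$ generates a continuous semiflow $\eta_\tau\colon\Mf\to\Mf$, $\tau\ge0$. It does not increase $\F$, it commutes with $\Rcal$, and it fixes the constant polygons.
\end{lem}

\begin{proof}
Consider an integral curve starting in $\Mf$. By \eqref{eq:decrease}, $\F$ does not increase along it. If $0<i<n$ and $x_i\notin\Omega$, then \eqref{eq:nu} gives
\[
\tfrac{\mathrm d}{\mathrm d\tau}\phi(x_i)=\|\nabla\phi(x_i)\|\,\big(g(u_i,\nu)-g(u_i,\nu)^+\big)\le0 .
\]
Hence $\phi(x_i)$ cannot become positive. The curve therefore stays in the compact set $\Mf$, and exists for all $\tau\ge0$. Finally, \eqref{eq:V} is symmetric under reversal, and all the $u_i$ vanish at a constant polygon.
\end{proof}

\section{On the critical polygons of the energy}

\begin{defin}
A polygon $x\in\Mf$ is \emph{critical} if $\mathrm d\F(x)[V(x)]=0$. In that case $\F(x)$ is a \emph{critical value}.
\end{defin}

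\begin{prop}\label{prop:crit}
If $x$ is a nonconstant critical polygon, then $\gamma_x$ is an OGC of length $\sqrt{\F(x)}$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_x$. By \eqref{eq:decrease} and \eqref{eq:nu}, for every $i$ we have
\begin{equation}\label{eq:jump}
\dot\gamma(i^+)=\dot\gamma(i^-)+\lambda_i\,\nu(x_i),\qquad\text{with }\lambda_i=0\text{ if }x_i\in\Omega .
\end{equation}
Recall that $\lambda_i\ge0$ for $0<i<n$. The main point is that
\begin{equation}\label{eq:noexit}
\dot\gamma(s^+)\notin\Ccal\qquad\text{for all }s\in\left[0,n\right[.
\end{equation}
Indeed, the next vertex after time $s$ is $\exp w$, where $w$ is a positive multiple of $\dot\gamma(s^+)$ and $\|w\|\le\varepsilon$. This vertex lies in $\overline\Omega$, so $w\notin\Ccal$ by Lemma~\ref{lem:cone}(b).

Let $j$ be the least index with $x_{j+1}\ne x_j$. Then $x_j=x_0\in\partial\Omega$ and $\dot\gamma(j^-)=0$, so $0\ne\dot\gamma(j^+)=\lambda_j\nu$. By \eqref{eq:noexit} we have $\lambda_j<0$, which forces $j=0$. Thus $\gamma$ starts along the inner normal and enters $\Omega$.

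Let $b\in\left]0,n\right]$ be the first positive time with $\gamma(b)\in\partial\Omega$. On $\left]0,b\right[$ the curve lies in $\Omega$, so by \eqref{eq:jump} it has no corners there. Lemma~\ref{lem:cone}(a) now gives $\dot\gamma(b^-)\in\Ccal$. Suppose $b<n$. Then $\dot\gamma(b^+)=\dot\gamma(b^-)+\lambda\nu$ for some $\lambda\ge0$, with $\lambda=0$ if $b$ is not an integer. By Lemma~\ref{lem:cone}(c), this contradicts \eqref{eq:noexit}.

Hence $b=n$, and $\dot\gamma(n^-)=-\lambda_n\nu$ by \eqref{eq:jump}. So $\gamma$ is an OGC. Its $n$ sides have equal length, so $\F(x)$ is its squared length.
\end{proof}

\section{A deformation lemma}

For $x\in\Mf$, put $\F_\infty(x)=\lim_{\tau\to\infty}\F(\eta_\tau x)$.

\begin{lem}\label{lem:def}
\begin{itemize}
\item[(a)] Every value of $\F_\infty$ is a critical value.
\item[(b)] Let $\mathcal A\subset\Mf$ be compact, with $\F_\infty\le c$ on $\mathcal A$. Let $h\colon\Mf\to\R$ be continuous and nonzero at every critical polygon of energy $c$. Then there is $T\ge0$ such that $\F_\infty<c$ on $\{x\in\mathcal A:h(\eta_Tx)=0\}$.
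\end{itemize}
\end{lem}

\begin{proof}
Suppose that $x^k\to x$, $\tau_k\to\infty$, $\eta_{\tau_k}x^k\to z$, and that $\F_\infty(x)\le c\le\F_\infty(x^k)$ for all $k$. We claim that $z$ is critical, with $\F(z)=c$. For fixed $\tau\ge0$ and large $k$,
\[
c\le\F(\eta_\tau\eta_{\tau_k}x^k)\le\F(\eta_{\tau_k}x^k)\le\F(\eta_\tau x^k).
\]
In the limit, $c\le\F(\eta_\tau z)\le\F(z)\le\F(\eta_\tau x)$. Letting $\tau\to\infty$ in the last inequality gives $\F(z)\le c$. So $\F(\eta_\tau z)=c$ for all $\tau$, and differentiating at $\tau=0$ proves the claim.

For (a), take $x^k=x$ and $c=\F_\infty(x)$, and use the compactness of $\Mf$ to find $z$. If (b) fails, then for each integer $k$ there is $x^k\in\mathcal A$ with $h(\eta_kx^k)=0$ and $\F_\infty(x^k)\ge c$. The claim, applied to a subsequence, yields a critical polygon $z$ of energy $c$ with $h(z)=0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

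\subsection{A parity lemma}
Call a continuous map $H=(F,G)\colon\Sp\times\D\to\R^{N-1}\times\R^N$ \emph{admissible} if
\[
F(-v,y)=-F(v,y),\qquad G(-v,y)=G(v,y),\qquad G(v,y)\ne0\ \text{ when }|y|=1 .
\]
An example is $H_*(v,y)=\big((v_1,\dots,v_{N-1}),y\big)$.

\begin{lem}\label{lem:parity}
Any map homotopic to $H_*$ through admissible maps has a zero.
\end{lem}

\begin{proof}
Let $H_t=(F_t,G_t)$, $t\in[0,1]$, be such a homotopy with $H_0=H_*$, and suppose that $H_1$ has no zero. Then there are no zeros with $t=1$ or $|y|=1$, and this persists under uniformly small perturbations. We may thus assume the homotopy smooth: approximate it by a smooth one, take the odd part of $F_t$ and the even part of $G_t$ in $v$, and add the small term $H_*-H_0$ to restore the initial map.

Now add $t\,(Pv,q)$, where $P$ is an $(N-1)\times N$ matrix and $q\in\R^N$. This respects the symmetries, and for $t>0$ the derivative with respect to $(P,q)$ is onto. By Sard's theorem, in the form of parametric transversality \cite[Ch.~3, \S2]{hirsch}, we can choose a small $(P,q)$ so that $0$ is a regular value of $(t,v,y)\mapsto H_t(v,y)$ on $\{t>0\}$. At $t=0$ the zeros are $(v,y)=(\pm e_N,0)$, and both are nondegenerate zeros of $H_*$.

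The zero set of the homotopy is therefore a compact $1$-manifold with exactly these two boundary points. The involution $v\mapsto-v$ acts freely on it. The quotient is a compact $1$-manifold with a single boundary point, which is impossible.
\end{proof}

\subsection{The family of chords}

\begin{prop}\label{prop:link}
Every continuous odd map $f\colon\Mf\to\R^{N-1}$ has a zero $x$ with $\F_\infty(x)>0$.
\end{prop}

\begin{proof}
For $x\in\Mf$, let $\Lambda(x,\cdot)\colon[0,1]\to\D$ be the path which equals $\Psi(x_i)$ at time $i/n$ and is affine in between. The polygons for which this path meets the origin form a compact set containing no constant polygon. So $\F\ge m$ on that set, for some $m>0$.

Given $(v,y)\in\Sp\times\D$, the line $y+\R v$ meets $\D$ in a segment $[A,B]$, labeled so that $B-A$ is a nonnegative multiple of $v$. The points $A,B\in\Sp$ depend continuously on $(v,y)$. Write $y=(1-\sigma)A+\sigma B$, with $\sigma=\frac12$ if $A=B$, and define
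\[
\mathfrak c(v,y)=\Big(\psi\big(A+\tfrac in(B-A)\big)\Big)_{i=0}^n .
\]
By \eqref{eq:psi}, consecutive vertices are at distance at most $L/n$, so $\mathfrak c(v,y)\in\Mf$. For $\tau\ge0$ set
\[
F(v,y)=f\big(\mathfrak c(v,y)\big),\qquad G_\tau(v,y)=\Lambda\big(\eta_\tau\mathfrak c(v,y),\,\sigma(v,y)\big).
\]
These maps form a homotopy of admissible maps, for the following reasons.
\begin{itemize}
\item The function $\sigma$ is continuous where $A\ne B$. Where $A=B$, the polygon $\eta_\tau\mathfrak c$ is constant, and so is the path $\Lambda(\eta_\tau\mathfrak c,\cdot)$. As $\Lambda$ is uniformly continuous, $G_\tau(v,y)$ is continuous in $(\tau,v,y)$ at these points too.
\item Replacing $v$ by $-v$ replaces $\mathfrak c$ by $\Rcal\mathfrak c$ and $\sigma$ by $1-\sigma$. Hence $F$ is odd and $G_\tau$ is even in $v$.
\item If $|y|=1$, then $A=B=y$ or $\sigma\in\{0,1\}$. In both cases $G_\tau(v,y)\in\Sp$ and $G_0(v,y)=\Psi(\psi(y))$.
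\end{itemize}
By the last item and \eqref{eq:psi}, the linear homotopy from $H_*$ to $(F,G_0)$ also consists of admissible maps. By Lemma~\ref{lem:parity}, $(F,G_\tau)$ has a zero $(v,y)$ for each $\tau$. Then $\mathfrak c(v,y)$ belongs to the compact set
\[
\big\{x\in\Mf:\ f(x)=0,\ \F(\eta_\tau x)\ge m\big\}.
\]
These sets are thus nonempty, and they decrease as $\tau$ grows. Any point of their intersection satisfies $f(x)=0$ and $\F_\infty(x)\ge m$.
\end{proof}

\subsection{Counting the critical values}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to affine reparameterization, an OGC is determined by its initial point, and its image meets $\partial\Omega$ only at its endpoints. So two OGC's with the same image are equal or reverse to each other; in particular, they have the same length. No OGC is its own reverse, since its velocity would vanish at the midpoint.

We may assume that the OGC's of length at most $L$ have only finitely many images. By Proposition~\ref{prop:crit}, the nonconstant critical polygons then form a finite set, on which $\Rcal$ acts freely. Choose a continuous $h_0\colon\Mf\to\R$ taking the values $0$ and $1$ on the two points of each orbit in this set. Then $h=h_0-h_0\circ\Rcal$ is odd, and is nonzero at every nonconstant critical polygon. By Lemma~\ref{lem:def}(a), the function $\F_\infty$ takes finitely many values, all of them critical.

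Start with $\mathcal A_1=\Mf$. Suppose that $j\le N$ and that $\mathcal A_j$ is the common zero set of $j-1$ continuous odd functions on $\Mf$. By Proposition~\ref{prop:link}, with the remaining components of $f$ equal to zero, $\mathcal A_j$ is nonempty and the critical value
\[
c_j=\max_{\mathcal A_j}\F_\infty
\]
is positive. Lemma~\ref{lem:def}(b) gives $T_j$ such that $\F_\infty<c_j$ on
\[
\mathcal A_{j+1}=\big\{x\in\mathcal A_j:\ h(\eta_{T_j}x)=0\big\}.
\]
Since $h\circ\eta_{T_j}$ is continuous and odd, the induction continues. It produces critical values $c_1>c_2>\dots>c_N>0$. By Proposition~\ref{prop:crit}, there are OGC's of lengths $\sqrt{c_1},\dots,\sqrt{c_N}$, and their images are pairwise different.
\end{proof}

\begin{rem}
The constant $L$ in \eqref{eq:psi} was chosen before the hypothesis was used. The proof only requires the absence of O--T chords of length at most $L$, and it gives $N$ OGC's of length at most $L$.
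\end{rem}

\end{document}
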